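\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\upshape\theenumi)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{On Chains of Contractive Projections on the Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the increments of an increasing sequence of contractive
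projections on the Schatten class $S_p$, $1<p<\infty$, are unconditional.
Neither positivity nor complete contractivity is assumed. The best constant is
identified: it is the UMD constant of $S_p$.

As applications, every monotone Schauder decomposition of $S_p$ is
unconditional, and every operator on $S_p$ with a contractive absolutely
continuous functional calculus is a spectral operator of scalar type. This
extends theorems of Dor--Odell, Burkholder and Doust from Lebesgue spaces to
the Schatten classes.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A bounded increasing family of projections on a Banach space gives rise to a
functional calculus for functions of bounded variation. Passing on to all
bounded Borel functions requires that the increments of the family be
unconditional. This can fail even on a Hilbert space, as every conditional
basis shows.

On $L_p$ with $1<p<\infty$, it does not fail if the projections are
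contractive. By a \emph{contractive chain} we mean a finite sequence
$0=P_0,P_1,\dots,P_N$ of operators with
\[
 \norm{P_n}\le1\quad\text{and}\quad P_mP_n=P_{\min(m,n)}\qquad(0\le m,n\le N).
\]
Dor and Odell \cite{DO} (see also Pe{\l}czy\'nski and Rosenthal \cite{PR})
used And\^o's description of contractive projections \cite{Ando} to reduce such
chains on $L_p$ to martingales. They concluded that monotone Schauder
decompositions of $L_p$ are unconditional. Burkholder \cite{Bu84,Bu88} found
the best constant, $\max(p,\frac p{p-1})-1$. Doust \cite{Do89} deduced that an
operator on $L_p$ with a contractive absolutely continuous calculus is of
scalar type, and in \cite{Do88} he took up the problem of which other Banach
spaces behave in this way.

For the Schatten classes this problem has, to the best of our knowledge,
remained open. Counterparts of both commutative ingredients are available:
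Arazy and Friedman \cite{AF} classified the contractive projections on $S_p$,
and Pisier and Xu \cite{PX} proved that noncommutative martingale differences
are unconditional. However, these two results do not fit together in the way
their commutative models do.

The \emph{first obstacle} is that a contractive projection on $S_p$ need not be
completely bounded. The projection onto the symmetric matrices is an example.
So a contractive chain is in general not a noncommutative filtration; compare
\cite{LRR} for the completely contractive case.

The \emph{second obstacle} is that the range of a contractive projection
carries only a Jordan structure. The list of Arazy and Friedman contains spin
factors and spaces of creation operators, and in general these are not closed
even under symmetrized products of five elements.

The \emph{third obstacle} is that the ranges involve non-commuting weights,
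which may change from one member of the chain to the next.

Our way around these obstacles is to dilate the chain only along the two
vectors that enter a martingale inequality, namely a partial sum and its
transform. This reduces the problem to classical $S_p$-valued martingales, with
no loss in the constant.

To state the result, fix $1<p<\infty$. For $\eps=(\eps_1,\dots,\eps_N)\in\C^N$
let $\beta_p(\eps)$ be the least constant $\beta$ such that
\begin{equation}\label{e.umd}
 \Bigl(\E\Bigl\lVert\sum_{n=1}^N\eps_nD_n\Bigr\rVert_p^p\Bigr)^{1/p}
 \le\beta\,\Bigl(\E\Bigl\lVert\sum_{n=1}^ND_n\Bigr\rVert_p^p\Bigr)^{1/p}
\end{equation}
for all $S_p$-valued martingale difference sequences $(D_n)$ on finite
probability spaces. (We do not require $\E D_1=0$.) Let $\beta_p$ be the
supremum of $\beta_p(\eps)$ over all $N$ and all $\eps$ with $|\eps_n|\le1$.
This is the (complex) UMD constant of $S_p$. It is finite \cite{BGM,Bo}, and it
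is of the order $p^2/(p-1)$ \cite{Ra}.

\begin{thm}\label{t.main}
Let $1<p<\infty$ and $\eps\in\C^N$. Then the following assertions hold:
\begin{enumerate}
\item Every contractive chain $(P_n)_{n=0}^N$ on $S_p$ satisfies
\[
 \Bigl\lVert\sum_{n=1}^N\eps_n(P_n-P_{n-1})\Bigr\rVert\le\beta_p(\eps).
\]
\item No smaller constant is valid for all contractive chains.
\item Every monotone Schauder decomposition of $S_p$ is unconditional, with
constant at most $\beta_p$.
\end{enumerate}
\end{thm}

The consequence for functional calculus is Theorem \ref{t.calc} below. The
noncommutative $L_p$-spaces of arbitrary von Neumann algebras are treated only
when $p$ or its conjugate is an even integer (Proposition \ref{p.even}). We do
not settle the remaining exponents in that generality.

\medskip
The paper has two parts. The first part is general and does not mention
contractive projections. Section \ref{s.iso} derives martingale inequalities
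from averages of isometries. Section \ref{s.pair} associates certain test
operators with a pair of compact operators. In Section \ref{s.cent} we show
that an operator annihilated by these test operators can be averaged to zero by
isometries fixing the pair, and in Section \ref{s.trip} we verify this
hypothesis for \emph{weighted triples}.

The second part contains the proof of Theorem \ref{t.main} (Section
\ref{s.chain}), the application to functional calculus (Section \ref{s.calc})
and the case of even exponents (Section \ref{s.even}). The Appendix recalls the
theorem of Arazy and Friedman.

\subsection*{Notation and Terminology}
Throughout, $1<p<\infty$ and $q=p/(p-1)$. Hilbert spaces are complex and
separable. We write $\calK(H;K)$ for the compact operators from $H$ to $K$,
$S_p(H;K)$ for the Schatten class, and $S_p=S_p(\ell^2;\ell^2)$. Each
$S_p(H;K)$ embeds isometrically into $S_p$.

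The \emph{transpose} $x^\tp:K'\to H'$ of $x:H\to K$ is its Banach space
adjoint. Transposition is linear, reverses products, commutes with $*$ and with
direct sums, and preserves singular values and traces. We put
\[
 \hat x:=x\oplus x^\tp .
\]

If $x=v|x|$ is the polar decomposition and $r>0$, then $x^{[r]}:=v|x|^r$. The
space $S_p(H;K)$ is smooth, and the norming functional of $y\neq0$ is a
positive multiple of $d\mapsto\tr((y^{[p-1]})^*d)$. If $P$ is a contractive
projection, $y\in\ran P$ and $d\in\ker P$, then
$\norm{y+\lambda d}_p\ge\norm y_p$ for all $\lambda\in\C$. Hence
\begin{equation}\label{e.orth}
 \tr\bigl((y^{[p-1]})^*d\bigr)=0\qquad(y\in\ran P,\ d\in\ker P).
\end{equation}

A \emph{word} in two operators $x,u:H\to K$ is a product
$w=g_1g_2^*g_3\cdots g_{\ell-1}^*g_\ell$ of odd length $\ell$ with all
$g_i\in\{x,u\}$. Its \emph{reversal} is
$w^\rev=g_\ell g_{\ell-1}^*\cdots g_2^*g_1$. Reversal is extended linearly to
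formal linear combinations $f$ of words. Then
\begin{equation}\label{e.rev}
 f(x^\tp,u^\tp)^\tp=f^\rev(x,u).
\end{equation}

All random variables in Sections \ref{s.iso}--\ref{s.chain} take finitely many
values, unless a countable probability space is specified.

\part{General Theory}

\section{Averages of Isometries}\label{s.iso}

Replacing a conditional expectation by an average over a group of isometries is
a familiar device. The point of the next lemma is that the isometries have to
fix only two vectors, and that those used at different steps need not be
related. Fixed spaces of such stabilizers have been studied by Ferenczi and
Lopez-Abad \cite{FL} under the name of isometric envelopes.

\begin{lem}\label{l.iso}
Let $Z$ be isometric to a subspace of $S_p$, let $d_1,\dots,d_N\in Z$ and
$\eps\in\C^N$, and put
\[
 x_n=\sum_{k\le n}d_k,\qquad u_n=\sum_{k\le n}\eps_kd_k\qquad(0\le n\le N).
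\]
Let $\eta>0$. Suppose that for each $1\le n\le N$ there is a random linear
isometry $\sigma_n:Z\to Z$ with
\[
 \sigma_nx_{n-1}=x_{n-1},\qquad\sigma_nu_{n-1}=u_{n-1},\qquad
 \norm{\E\,\sigma_nd_n}\le\eta.
\]
Then
$\norm{u_N}\le\beta_p(\eps)\bigl(\norm{x_N}+N\eta\bigr)+N\eta\max_n|\eps_n|$.
\end{lem}

\begin{proof}
We may take $\sigma_1,\dots,\sigma_N$ independent. Let
$\Sigma_n=\sigma_1\cdots\sigma_n$ and $\Sigma_0=I$. Then
\[
 D_n:=\Sigma_{n-1}\bigl(\sigma_nd_n-\E\,\sigma_nd_n\bigr)
\]
is a martingale difference sequence. By hypothesis,
\[
 \Sigma_nx_n-\Sigma_{n-1}x_{n-1}=\Sigma_{n-1}\sigma_nd_n,\qquad
 \Sigma_nu_n-\Sigma_{n-1}u_{n-1}=\eps_n\Sigma_{n-1}\sigma_nd_n.
\]
Summing over $n$ we obtain, pointwise,
\[
 \Bigl\lVert\Sigma_Nx_N-\sum_nD_n\Bigr\rVert\le N\eta,\qquad
 \Bigl\lVert\Sigma_Nu_N-\sum_n\eps_nD_n\Bigr\rVert\le N\eta\max_n|\eps_n|.
\]
Since $\Sigma_N$ is an isometry, the claim follows from \eqref{e.umd}.
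\end{proof}

\section{Pairs of Compact Operators}\label{s.pair}

By a \emph{pair} we mean $s=(s_1,s_2)\in\calK(H;K)^2$. Direct sums, scalar
multiples and products $VsW^*$ are taken componentwise. If $V$ and $W$ are
unitary, then $s$ and $VsW^*$ are called \emph{equivalent}.

For $y:H\to K$ let
$\tilde y=\bigl(\begin{smallmatrix}0&y\\0&0\end{smallmatrix}\bigr)$, acting on
$K\oplus H$. Let $\frA(s)$ be the $C^*$-algebra generated by $\tilde s_1$ and
$\tilde s_2$. A non-zero pair $s$ is \emph{irreducible} if $\frA(s)$ acts
irreducibly.

We use the structure theory of $C^*$-algebras of compact operators
\cite[Section 1.4]{Arv}. The space $K\oplus H$ is the orthogonal sum of the
null space of $\frA(s)$ and of irreducible invariant subspaces $L_m$. Every
irreducible invariant subspace on which $\frA(s)$ does not vanish is equivalent
to some $L_m$. The algebra $\frA(s)$ consists precisely of the operators
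$0\oplus\bigoplus_mT_m$ such that the $T_m$ are compact, $\norm{T_m}\to0$, and
the $T_m$ are intertwined by the unitary equivalences between equivalent
summands.

Each $L_m$ is the closed span of the spaces $\tilde s_kL_m\subseteq K$ and
$\tilde s_k^*L_m\subseteq H$ for $k=1,2$. So it splits along $K\oplus H$, and
we obtain a decomposition
\begin{equation}\label{e.dec}
 s=0\oplus\bigoplus_ms^{(m)}
\end{equation}
into a zero pair and irreducible pairs. If there are infinitely many summands,
their norms tend to zero.

Now fix an irreducible pair $\rho\in\calK(H_\rho;K_\rho)^2$ and a finite rank
operator $\zeta:H_\rho\to K_\rho$. For an irreducible pair $s$ define
\[
 \Xi(s):=\begin{cases}
 \lambda^{p-1}V\zeta W^*&\text{if $s=\lambda V\rho W^*$ with $\lambda>0$ and
 $V,W$ unitary},\\
 0&\text{if $s$ is not of this form}.\end{cases}
\]
This is well defined: $\lambda$ is determined by the norms, and by Schur's
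lemma $(V,W)$ is unique up to a common unimodular factor. For a general pair
\eqref{e.dec} let
\[
 \Xi(s):=0\oplus\bigoplus_m\Xi(s^{(m)}).
\]
We write $\Xi_{\rho,\zeta}$ when the dependence on $\rho$ and $\zeta$ matters.

\begin{lem}\label{l.xi}
For every pair $s$ the following assertions hold:
\begin{enumerate}
\item $\Xi(s)$ is an operator norm limit of linear combinations of words in
$s_1,s_2$. It does not depend on the decomposition \eqref{e.dec}.
\item $\Xi(as)=a^{p-1}\Xi(s)$ for $a>0$. If $s$ is a direct sum of pairs
$s^i$, then $\Xi(s)=\bigoplus_i\Xi(s^i)$.
\item If $s_1,s_2\in S_p(H;K)$, then $\Xi(s)\in S_q(H;K)$.
\end{enumerate}
\end{lem}

\begin{proof}
a) By the description of $\frA(s)$ above, $\widetilde{\Xi(s)}\in\frA(s)$. So it
is a limit of polynomials without constant term in the $\tilde s_k$ and
$\tilde s_k^*$. We have $\tilde s_k\tilde s_l=0$, so the block from $H$ to $K$
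of such a polynomial is a linear combination of words. Hence
$\Xi(s)=\lim_\nu f_\nu(s)$ with linear combinations $f_\nu$ of words.

If $s'$ is any irreducible summand of $s$, then it is equivalent to some
$s^{(m)}$. Therefore $\lim_\nu f_\nu(s')=\Xi(s')$, which proves independence of
the decomposition.

b) is clear from the definition and a).

c) Let $\lambda_m$ be the scale factors of those $s^{(m)}$ which are equivalent
to a positive multiple of $\rho$. Then $\sum_m\lambda_m^p<\infty$, and
$\norm{\Xi(s)}_q^q=\norm\zeta_q^q\sum_m\lambda_m^p$.
\end{proof}

\section{Centered Operators}\label{s.cent}

Let $s_1,s_2,d\in S_p(H;K)$. We say that $d$ is \emph{centered at}
$s=(s_1,s_2)$ if
\[
 \tr\bigl(\Xi_{\rho,\zeta}(s)^*d\bigr)=0\qquad\text{for all $\rho$ and $\zeta$}.
\]
The next theorem says that a centered operator can be averaged almost to zero
by isometries that fix $s$. An auxiliary tensor factor $h$ is needed to
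accommodate the weights. It plays the role of a catalyst in the sense of
quantum information theory \cite{JP}.

\begin{thm}\label{t.cent}
Let $d$ be centered at $s$ and let $\eta>0$. Then there are a Hilbert space
$L$, an operator $h\in S_p(L;L)$ with $\norm h_p=1$, and random unitaries $V$
on $K\otimes L$ and $W$ on $H\otimes L$ such that
\[
 V(s_k\otimes h)W^*=s_k\otimes h\quad(k=1,2)\qquad\text{and}\qquad
 \norm{\E\,V(d\otimes h)W^*}_p\le\eta.
\]
\end{thm}

\begin{proof}
Collect the summands in \eqref{e.dec} that are equivalent up to a positive
factor. After unitary identifications we may write
\[
 H=H_0\oplus\bigoplus_{j\in J}H_j\otimes\ell^2(I_j),\quad
 K=K_0\oplus\bigoplus_{j\in J}K_j\otimes\ell^2(I_j),\quad
 s=0\oplus\bigoplus_{j\in J}\rho^j\otimes a_j .
\]
Here the pairs $\rho^j$ are irreducible, none of them is equivalent to a
positive multiple of another, and $a_j$ is a diagonal operator with entries
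$\lambda_{ji}>0$, $i\in I_j$, and $\norm{a_j}_p<\infty$.

Let $d_{ji}\in S_p(H_j;K_j)$ be the diagonal blocks of $d$, and let
$d^\circ=0\oplus\bigoplus_{j,i}d_{ji}$. Then $\norm{d^\circ}_p\le\norm d_p$. By
H\"older's inequality, the series $\sum_i\lambda_{ji}^{p-1}d_{ji}$ converges
absolutely in $S_p(H_j;K_j)$. Using the hypothesis with $\rho=\rho^j$ and
arbitrary $\zeta$, we find
\begin{equation}\label{e.mean}
 \sum_{i\in I_j}\lambda_{ji}^{p-1}d_{ji}=0\qquad(j\in J).
\end{equation}

\smallskip\noindent
\emph{Step 1: removing the off-diagonal blocks.}
Enumerate the blocks $(j,i)$ as $m=1,2,\dots$. Let $Q_m$ and $R_m$ be the
corresponding orthogonal projections on $K$ and $H$, and let $Q_0$ and $R_0$
be those onto $K_0$ and $H_0$. Put $Q_{>M}=\sum_{m>M}Q_m$ and
$R_{>M}=\sum_{m>M}R_m$. With independent symmetric random signs
$r_0,r_0',r_1,\dots,r_M,r_\infty$ let
\[
 V'=r_0Q_0+\sum_{m=1}^Mr_mQ_m+r_\infty Q_{>M},\qquad
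 W'=r_0'R_0+\sum_{m=1}^Mr_mR_m+r_\infty R_{>M}.
\]
Then $V'sW'^*=s$, and
\[
 \E\,V'dW'^*=\sum_{m=1}^MQ_mdR_m+Q_{>M}dR_{>M}\longrightarrow d^\circ
 \qquad(M\to\infty)
\]
in $S_p(H;K)$. Fix $M$ so that the distance to $d^\circ$ is at most $\eta/3$.

\smallskip\noindent
\emph{Step 2: averaging the diagonal blocks.}
Choose a finite set $F\subseteq J$ such that the part of $d^\circ$ belonging to
$J\setminus F$ has norm at most $\eta/3$. For a positive integer $n$ let
\[
 L=\bigotimes_{j\in F}\ell^2(I_j)^{\otimes n},\qquad
 h=\bigotimes_{j\in F}\bigl(a_j/\norm{a_j}_p\bigr)^{\otimes n}.
\]
For $1\le l\le n$ define a unitary $V_l$ on $K\otimes L$ as follows. On the
summand $K_j\otimes\ell^2(I_j)\otimes L$ with $j\in F$, it exchanges the
displayed factor $\ell^2(I_j)$ with the $l$-th copy of $\ell^2(I_j)$ in $L$. On
all other summands it is the identity. Define $W_l$ on $H\otimes L$ in the same
way, and let $V_0$ and $W_0$ be the identities. The exchanged factors carry
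proportional operators, so
\[
 V_l(s_k\otimes h)W_l^*=s_k\otimes h\qquad(k=1,2;\ 0\le l\le n).
\]

For $j\in F$ let $\mu_j(i)=\lambda_{ji}^p/\norm{a_j}_p^p$, a probability on
$I_j$, and let $\varphi_j(i)=d_{ji}/\lambda_{ji}$. Then $\varphi_j$ belongs to
$L_p(\mu_j;S_p(H_j;K_j))$, and it has mean zero by \eqref{e.mean}. The operator
\[
 \frac1{n+1}\sum_{l=0}^nV_l(d^\circ\otimes h)W_l^*
\]
is block diagonal, and the $p$-th power of the norm of its $j$-th summand
equals
\[
 \norm{a_j}_p^p\sum_{i_0,\dots,i_n\in I_j}\mu_j(i_0)\cdots\mu_j(i_n)\,
 \Bigl\lVert\frac1{n+1}\sum_{l=0}^n\varphi_j(i_l)\Bigr\rVert_p^p .
\]
By the law of large numbers this tends to $0$ as $n\to\infty$. (Approximate
$\varphi_j$ in $L_p$ by simple functions of mean zero.) Fix $n$ so that the
summands with $j\in F$ together have norm at most $\eta/3$.

\smallskip
Finally, let $l$ be uniformly distributed on $\{0,\dots,n\}$ and independent of
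the signs. Put $V=V_l(V'\otimes I)$ and $W=W_l(W'\otimes I)$. These fix
$s_k\otimes h$, and
\[
 \norm{\E\,V(d\otimes h)W^*}_p\le\norm{\E\,V'dW'^*-d^\circ}_p
 +\norm{\E\,V_l(d^\circ\otimes h)W_l^*}_p\le\eta.\qedhere
\]
\end{proof}

\section{Weighted Triples}\label{s.trip}

Let $I$ be a countable set with $0\notin I$, and let $H_i,K_i$ be Hilbert
spaces for $i\in I\cup\{0\}$. A \emph{triple} is a linear subspace
\[
 \calC\subseteq\prod_{i\in I}\calK(H_i;K_i)
\]
that is closed in the product of the norm topologies and satisfies
$cc^*c\in\calC$ for all $c\in\calC$. All operations are taken coordinatewise.
By polarization,
\begin{equation}\label{e.trip}
 ab^*c+cb^*a\in\calC\qquad(a,b,c\in\calC).
\end{equation}
In particular, a triple contains the odd powers $c(c^*c)^k$ of its elements.
Approximating on finitely many coordinates at a time, we see that
\begin{equation}\label{e.pow}
 c^{[r]}\in\calC\qquad(c\in\calC,\ r>0).
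\end{equation}

Let $H=H_0\oplus\bigoplus_{i\in I}H_i$ and $K=K_0\oplus\bigoplus_{i\in I}K_i$.
A subspace $Y\subseteq S_p(H;K)$ is a \emph{weighted triple} if, for some such
decompositions, there are a triple $\calC$ and numbers $a_i>0$ with
\begin{equation}\label{e.wt}
 Y=\Bigl\{0\oplus\bigoplus_{i\in I}a_ic_i\ \Big|\ c\in\calC,\
 \sum_{i\in I}a_i^p\norm{c_i}_p^p<\infty\Bigr\}.
\end{equation}

The following lemma is a version for triples of Cohn's theorem on reversible
elements \cite{Cohn}; see \cite{LM} for results of this kind. We include the
short proof.

\begin{lem}\label{l.cohn}
Let $\calC$ be a triple, let $c,c'\in\calC$, and let $w$ be a word in $c,c'$.
Then $[w]:=w+w^\rev$ belongs to $\calC$.
\end{lem}

\begin{proof}
Let $w=g_1g_2^*g_3\cdots g_\ell$. For $\ell\le3$ the claim follows from
\eqref{e.trip}. Let $\ell\ge5$, and suppose that the claim holds for shorter
words. Write $\equiv$ for congruence modulo $\calC$.

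We have $w=g_1v^*g_\ell=g_1g_2^*w'$, where
$v=g_{\ell-1}g_{\ell-2}^*\cdots g_2$ and $w'=g_3g_4^*\cdots g_\ell$ are shorter
words. By \eqref{e.trip} and the induction hypothesis,
\begin{align}
 [w]+[g_\ell v^*g_1]&=g_1[v]^*g_\ell+g_\ell[v]^*g_1\equiv0,\label{e.swap}\\
 [w]+[w'g_2^*g_1]&=g_1g_2^*[w']+[w']g_2^*g_1\equiv0.\label{e.cyc}
\end{align}
Two of the letters $g_1,g_3,g_\ell$ coincide.

If $g_1=g_\ell$, then \eqref{e.swap} gives $[w]\equiv0$. If $g_1=g_3$, then the
first and the last letter of $w'g_2^*g_1$ coincide, so $[w]\equiv0$ by the
first case and \eqref{e.cyc}. If $g_3=g_\ell$, then the first and the third
letter of $g_\ell v^*g_1$ coincide, so $[w]\equiv0$ by the second case and
\eqref{e.swap}.
\end{proof}

\begin{rem}
The lemma fails for words in arbitrarily many elements. If
$\omega_1,\dots,\omega_6$ are anticommuting self-adjoint unitaries, then their
span together with $I$ is a triple. It does not contain
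$[\omega_1\cdots\omega_5]=2\omega_1\cdots\omega_5$. This is why it matters that
Lemma \ref{l.iso} involves only two vectors at each step.
\end{rem}

\begin{thm}\label{t.trip}
Let $Y\subseteq S_p(H;K)$ be a weighted triple and let $x,u\in Y$. Suppose that
$d\in S_p(H;K)$ satisfies $\tr((y^{[p-1]})^*d)=0$ for all $y\in Y$. Then
$\hat d$ is centered at $(\hat x,\hat u)$.
\end{thm}

\begin{proof}
Fix $\rho$ and $\zeta$, and write $\Xi=\Xi_{\rho,\zeta}$. By Lemma \ref{l.xi},
\[
 \tr\bigl(\Xi(\hat x,\hat u)^*\hat d\bigr)=\tr(\xi^*d),\qquad\text{where}\quad
 \xi:=\Xi(x,u)+\Xi(x^\tp,u^\tp)^\tp\in S_q(H;K).
\]
It therefore suffices to show that $\xi=y^{[p-1]}$ for some $y\in Y$.

Let $c,c'\in\calC$ represent $x,u$ as in \eqref{e.wt}. By Lemma \ref{l.xi}.b),
\[
 \xi=0\oplus\bigoplus_{i\in I}a_i^{p-1}\theta_i,\qquad
 \theta_i:=\Xi(c_i,c_i')+\Xi(c_i^\tp,c_i'^{\,\tp})^\tp .
\]
We claim that $\theta=(\theta_i)_{i\in I}\in\calC$. Let $F\subseteq I$ be
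finite, and apply Lemma \ref{l.xi}.a) to the pair
$\bigoplus_{i\in F}(\hat c_i,\hat c_i')$. This yields linear combinations
$f_\nu$ of words such that, for all $i\in F$,
\[
 f_\nu(c_i,c_i')\to\Xi(c_i,c_i')\quad\text{and}\quad
 f_\nu(c_i^\tp,c_i'^{\,\tp})\to\Xi(c_i^\tp,c_i'^{\,\tp})
\]
in norm. By \eqref{e.rev}, $(f_\nu+f_\nu^\rev)(c_i,c_i')\to\theta_i$ for
$i\in F$. By Lemma \ref{l.cohn}, $(f_\nu+f_\nu^\rev)(c,c')\in\calC$. As $F$ was
arbitrary and $\calC$ is closed, the claim follows.

By \eqref{e.pow}, $\theta^{[1/(p-1)]}\in\calC$. The operator
\[
 y:=\xi^{[1/(p-1)]}=0\oplus\bigoplus_{i\in I}a_i\theta_i^{[1/(p-1)]}
\]
satisfies $\norm y_p^p=\norm\xi_q^q<\infty$. Hence $y\in Y$, and
$y^{[p-1]}=\xi$.
\end{proof}

\part{Applications}

\section{Contractive Chains}\label{s.chain}

We need the classification of Arazy and Friedman only in the following form. It
is read off from their list in Appendix \ref{s.app}.

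\begin{thm}[Arazy--Friedman]\label{t.af}
Let $1<p<\infty$, $p\ne2$. The range of every contractive projection on $S_p$
is a weighted triple.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t.main}]
a) If $p=2$, the projections are orthogonal. So the norm in question is at most
$\max_n|\eps_n|\le\beta_2(\eps)$.

Let $p\neq2$. Fix $f\in S_p$ and $\eta>0$. Put $d_n=(P_n-P_{n-1})f$, and define
$x_n$ and $u_n$ as in Lemma \ref{l.iso}. Then
\[
 x_{n-1},u_{n-1}\in\ran P_{n-1}\quad\text{and}\quad d_n\in\ker P_{n-1}
 \qquad(1\le n\le N).
\]
By \eqref{e.orth} and Theorems \ref{t.af} and \ref{t.trip}, $\hat d_n$ is
centered at $(\hat x_{n-1},\hat u_{n-1})$. For each $n$, Theorem \ref{t.cent}
provides an operator $h_n$ on a space $L_n$, and random unitaries $V_n,W_n$.

Let $L=L_1\otimes\dots\otimes L_N$ and $h=h_1\otimes\dots\otimes h_N$. The map
\[
 \iota(y):=2^{-1/p}\,\hat y\otimes h
\]
is a linear isometry from $S_p$ into a Schatten class $Z$. Let $V_n$ and $W_n$
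act as the identity on the factors $L_m$ with $m\ne n$, and put
$\sigma_nz=V_nzW_n^*$ for $z\in Z$. Then $\sigma_n$ fixes $\iota(x_{n-1})$ and
$\iota(u_{n-1})$, and $\norm{\E\,\sigma_n\iota(d_n)}_p\le\eta$. Lemma
\ref{l.iso}, applied to the vectors $\iota(d_n)$, gives
\[
 \norm{u_N}_p\le\beta_p(\eps)\bigl(\norm{x_N}_p+N\eta\bigr)
 +N\eta\max_n|\eps_n|.
\]
Now let $\eta\to0$ and use $\norm{x_N}_p=\norm{P_Nf}_p\le\norm f_p$.

b) Let $(\Omega,\mathbb P)$ be a finite probability space without null points.
The map $G\mapsto\bigoplus_\omega\mathbb P(\omega)^{1/p}G(\omega)$ identifies
$L_p(\Omega;S_p)$ isometrically with the block diagonal operators in the
Schatten class of $\ell^2(\Omega)\otimes\ell^2$. That class is isometric to
$S_p$, and the projection $Q$ onto the block diagonal is contractive.

If $\E_1,\dots,\E_N$ are the conditional expectations of a filtration on
$\Omega$, then $P_0=0$ and $P_n=\E_nQ$ define a contractive chain. On
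$L_p(\Omega;S_p)$, the operator $\sum_n\eps_n(P_n-P_{n-1})$ is the martingale
transform appearing in \eqref{e.umd}.

c) The first $N$ partial sum projections of a monotone Schauder decomposition
form a contractive chain. So c) follows from a).
\end{proof}

\section{Well-Bounded Operators}\label{s.calc}

A bounded operator $T$ has a \emph{contractive absolutely continuous calculus}
on $[a,b]$ if
\begin{equation}\label{e.ac}
 \norm{g(T)}\le|g(b)|+\int_a^b|g'(t)|\,\mathrm dt
 \qquad\text{for all polynomials $g$}.
\end{equation}
On a reflexive space, the spectral theorem of Smart and Ringrose
\cite[Part 5]{Dow} then provides contractive projections $E(\lambda)$,
$a\le\lambda\le b$, with the following properties. They satisfy
$E(\lambda)E(\mu)=E(\min(\lambda,\mu))$, they have one-sided strong limits
everywhere, and
\begin{equation}\label{e.sr}
 g(T)=g(b)I-\int_a^bg'(\lambda)E(\lambda)\,\mathrm d\lambda
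\end{equation}
as a strong integral. The next result is the analogue for $S_p$ of Doust's
theorem \cite{Do89}.

\begin{thm}\label{t.calc}
Let $1<p<\infty$, and let $T$ be a bounded operator on $S_p$ that satisfies
\eqref{e.ac}. Then $T$ is a spectral operator of scalar type, and
\[
 \norm{g(T)}\le\beta_p\sup_{[a,b]}|g|
\]
for all bounded Borel functions $g$. The constant $\beta_p$ is optimal.
\end{thm}

\begin{proof}
Let $g$ be a polynomial and let $a=\lambda_0<\dots<\lambda_n=b$. By
\eqref{e.sr}, as the mesh tends to zero, $g(T)$ is the strong limit of the
operators
\begin{multline*}
 g(b)I-\sum_{j=1}^n\bigl(g(\lambda_j)-g(\lambda_{j-1})\bigr)E(\lambda_{j-1})\\
 =g(\lambda_0)E(\lambda_0)
 +\sum_{j=1}^{n-1}g(\lambda_j)\bigl(E(\lambda_j)-E(\lambda_{j-1})\bigr)
 +g(b)\bigl(I-E(\lambda_{n-1})\bigr).
\end{multline*}
Since $0,E(\lambda_0),\dots,E(\lambda_{n-1}),I$ is a contractive chain, Theorem
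\ref{t.main} shows that $\norm{g(T)}\le\beta_p\sup_{[a,b]}|g|$.

Hence $T$ has a $C[a,b]$-calculus of norm at most $\beta_p$. On a reflexive
space such a calculus is given by a strongly countably additive spectral
measure \cite{Spain}. It therefore extends, with the same bound, to the bounded
Borel functions.

For optimality, let $(P_n)_{n=0}^N$ be a contractive chain and put
$P_{N+1}=I$. Choose $a<\lambda_1<\dots<\lambda_{N+1}=b$. Summation by parts
shows that $T=\sum_{n=1}^{N+1}\lambda_n(P_n-P_{n-1})$ satisfies \eqref{e.ac}.
Every operator $\sum_{n\le N}\eps_n(P_n-P_{n-1})$ with $|\eps_n|\le1$ has the
form $g(T)$ with $\sup|g|\le1$. Now apply Theorem \ref{t.main}.b).
\end{proof}

\section{Other von Neumann Algebras}\label{s.even}

Our proof of Theorem \ref{t.main} relies on compactness and on the list of
Arazy and Friedman, so it does not apply to a general noncommutative
$L_p$-space. For even exponents, however, the classical idea of expanding the
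norm along a martingale gives a bound without any structure theory.

\begin{prop}\label{p.even}
Let $M$ be a von Neumann algebra and let $p\ge4$ be an even integer. Every
contractive chain on $L_p(M)$ or on $L_q(M)$ satisfies
\[
 \Bigl\lVert\sum_{n=1}^N\eps_n(P_n-P_{n-1})\Bigr\rVert\le2^p
 \qquad(\eps_n=\pm1).
\]
\end{prop}

\begin{proof}
By duality we need only consider $L_p(M)$. The function
$\Phi(w)=\norm w_p^p=\tr((w^*w)^{p/2})$ is a convex homogeneous polynomial of
degree $p$ on the underlying real space.

Define $d_n,x_n,u_n$ as in Section \ref{s.chain}. Write $x=x_N$ and $u=u_N$,
and put $w_n(t)=x_n+tu_n$ for real $t$. As in \eqref{e.orth},
$\Phi'(w_{n-1}(t))d_n=0$. So by Taylor's formula
\[
 \Phi(x+tu)=\sum_{n=1}^N(1+t\eps_n)^2h_n(t),
\]
where
\[
 h_n(t)=\int_0^1(1-s)\,\Phi''\bigl(w_{n-1}(t)+s(1+t\eps_n)d_n\bigr)(d_n,d_n)
 \,\mathrm ds .
\]
Each $h_n$ is a non-negative polynomial of degree at most $p-2$. Comparing the
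coefficients of $t^p$, we see that the coefficient of $t^{p-2}$ in
$h=\sum_nh_n$ is $\norm u_p^p$.

If $x=0$, then $u=0$. So we may assume that
$0<r:=\norm x_p/\norm u_p\le1/2$. For $|t|\le r$ we have
\[
 0\le h(t)\le4\,\Phi(x+tu)\le2^{p+2}\norm x_p^p .
\]
Chebyshev's bound for the leading coefficient of a polynomial now yields
$\norm u_p^p\le2^{p-3}r^{2-p}\cdot2^{p+2}\norm x_p^p$. This means that
$\norm u_p^2\le2^{2p-1}\norm x_p^2$.
\end{proof}

\appendix

\section{The List of Arazy and Friedman}\label{s.app}

The following is the main result of \cite{AF}. We state it in the notation of
\cite[Section 2]{LRR}, up to minor changes.

Let $1<p<\infty$, $p\ne2$, and let $Y$ be the range of a contractive projection
on $S_p$. Then $Y$ is the $\ell^p$-sum of countably many subspaces $Y_\alpha$
whose left supports are pairwise orthogonal and whose right supports are
pairwise orthogonal. After restriction to its supports and unitary
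identifications on both sides, each $Y_\alpha$ consists of those operators
\[
 \bigoplus_{k=1}^{r}\pi_k(c)\otimes b_k\qquad(c\in C)
\]
that belong to the Schatten class. Here $r$ is finite, the $b_k$ are fixed
non-zero Schatten class operators, and $C$ and the $\pi_k$ are of one of the
following types.
\begin{enumerate}
\item $C$ is the space of all compact symmetric, or of all compact
antisymmetric, matrices of a given finite or countable size. The map $\pi_k$ is
the identity.
\item $C$ is the space of all compact matrices of a given rectangular format.
Each $\pi_k$ is the identity or the transposition.
\item $C=\C^{m+1}$ and $\pi_k(c)=c_0I+\sum_{j=1}^mc_j\omega_{kj}$, where
$\omega_{k1},\dots,\omega_{km}$ are anticommuting self-adjoint unitary
matrices and $\pi_k$ is injective.
\item $C=\C^m$, and $\pi_k(c)$ is the operator $v\mapsto c\wedge v$ from
$\Lambda^{n_k-1}\C^m$ to $\Lambda^{n_k}\C^m$, where $1\le n_k\le m$.
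\end{enumerate}

\begin{proof}[Derivation of Theorem \ref{t.af}]
In each case, $\pi_k$ is an isomorphism onto a norm closed space of compact
operators. Moreover, for every $c\in C$ there is $c^\sharp\in C$, independent
of $k$, such that
\[
 \pi_k(c)\pi_k(c)^*\pi_k(c)=\pi_k(c^\sharp).
\]
In a) and b) take $c^\sharp=cc^*c$, and in d) take $c^\sharp=\norm c_2^2\,c$.
In c) use the identity $zz^*z=2(z\circ z^*)\circ z-(z\circ z)\circ z^*$ for the
Jordan product $z\circ z'=\frac12(zz'+z'z)$, together with
$\omega_{ki}\circ\omega_{kj}=\delta_{ij}I$.

Now indicate the dependence on $\alpha$ by an index. By the singular value
decomposition we may assume that $b_{\alpha k}$ is diagonal with entries
$a_{\alpha kl}>0$. Let $I$ be the set of all indices $(\alpha,k,l)$, and let
\[
 \calC=\Bigl\{\bigl(\pi_{\alpha k}(c_\alpha)\bigr)_{(\alpha,k,l)\in I}\ \Big|\
 c_\alpha\in C_\alpha\text{ for all }\alpha\Bigr\}.
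\]
By the two properties just noted, $\calC$ is a triple. With the weights
$a_{\alpha kl}$, the space $Y$ has the form \eqref{e.wt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} T. And\^o, \emph{Contractive projections in $L_p$ spaces},
Pacific J. Math. \textbf{17} (1966), 391--405.

\bibitem{AF} J. Arazy and Y. Friedman, \emph{Contractive projections in $C_p$},
Mem. Amer. Math. Soc. \textbf{95} (1992), no. 459.

\bibitem{Arv} W. Arveson, \emph{An Invitation to $C^*$-Algebras}, Springer,
1976.

\bibitem{BGM} E. Berkson, T. A. Gillespie and P. S. Muhly, \emph{Abstract
spectral decompositions guaranteed by the Hilbert transform}, Proc. London
Math. Soc. (3) \textbf{53} (1986), 489--517.

\bibitem{Bo} J. Bourgain, \emph{Vector-valued singular integrals and the
$H^1$--BMO duality}, in: Probability Theory and Harmonic Analysis, Dekker,
1986, 1--19.

\bibitem{Bu84} D. L. Burkholder, \emph{Boundary value problems and sharp
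inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984),
647--702.

\bibitem{Bu88} D. L. Burkholder, \emph{A proof of Pe{\l}czy\'nski's conjecture
for the Haar system}, Studia Math. \textbf{91} (1988), 79--83.

\bibitem{Cohn} P. M. Cohn, \emph{On homomorphic images of special Jordan
algebras}, Canad. J. Math. \textbf{6} (1954), 253--264.

\bibitem{DO} L. E. Dor and E. Odell, \emph{Monotone bases in $L_p$}, Pacific J.
Math. \textbf{60} (1975), 51--61.

\bibitem{Do88} I. Doust, \emph{Contractive projections on Banach spaces}, Proc.
Centre Math. Anal. Austral. Nat. Univ. \textbf{20} (1988), 50--58.

\bibitem{Do89} I. Doust, \emph{Well-bounded and scalar-type spectral operators
on $L^p$ spaces}, J. London Math. Soc. (2) \textbf{39} (1989), 525--534.

\bibitem{Dow} H. R. Dowson, \emph{Spectral Theory of Linear Operators},
Academic Press, 1978.

\bibitem{FL} V. Ferenczi and J. Lopez-Abad, \emph{Envelopes in Banach spaces},
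Banach J. Math. Anal. \textbf{18} (2024).

\bibitem{JP} D. Jonathan and M. B. Plenio, \emph{Entanglement-assisted local
manipulation of pure quantum states}, Phys. Rev. Lett. \textbf{83} (1999),
3566--3569.

\bibitem{LRR} C. Le Merdy, \'E. Ricard and J. Roydor, \emph{Completely
$1$-complemented subspaces of Schatten spaces}, Trans. Amer. Math. Soc.
\textbf{361} (2009), 849--887.

\bibitem{LM} O. Loos and K. McCrimmon, \emph{Speciality of Jordan triple
systems}, Comm. Algebra \textbf{5} (1977), 1057--1082.

\bibitem{PR} A. Pe{\l}czy\'nski and H. P. Rosenthal, \emph{Localization
techniques in $L^p$ spaces}, Studia Math. \textbf{52} (1975), 263--289.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative martingale
inequalities}, Comm. Math. Phys. \textbf{189} (1997), 667--698.

\bibitem{Ra} N. Randrianantoanina, \emph{Non-commutative martingale
transforms}, J. Funct. Anal. \textbf{194} (2002), 181--212.

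\bibitem{Spain} P. G. Spain, \emph{On scalar-type spectral operators}, Proc.
Cambridge Philos. Soc. \textbf{69} (1971), 409--410.

\end{thebibliography}

\end{document}
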